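\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Periodic points on curves in positive characteristic]{Periodic points on curves for H\'enon maps in positive characteristic}
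\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dynamical Manin--Mumford problem for a non-isotrivial composition $H$ of H\'enon maps over a field of characteristic $p>0$. When the degree of $H$ is prime to $p$, we show that a curve contains infinitely many periodic points if and only if it is fixed pointwise by an involution reversing an iterate of $H$. This is the positive characteristic form of a conjecture of Dujardin and Favre. Next we show that the statement can fail when $p$ divides the degree, and that it holds on a finite cover of the plane provided that no factor of $H$ has degree a power of $p$. We also prove the corresponding Bogomolov property over global function fields.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}

This paper is concerned with periodic points of plane polynomial automorphisms in positive characteristic. Let $\Omega$ be an algebraically closed field. By a H\'enon map we mean a map
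\[
 (x,y)\mapsto (f(x)-\delta y,\;x),\qquad \delta\in\Omega^\times,\quad f\in\Omega[x],\quad \deg f\ge2 .
\]
An automorphism $H$ of $\Aff^2$ is \emph{of H\'enon type} if it is conjugate to a composition of H\'enon maps, say of degrees $d_1,\dots,d_r$. Its dynamical degree is then $d=d_1\cdots d_r$. By Friedland--Milnor \cite{FM}, whose argument applies in every characteristic thanks to \cite{vdK}, every automorphism of dynamical degree greater than $1$ is of H\'enon type.

Such an automorphism has no periodic curve, and yet a curve may contain infinitely many of its periodic points. Let us call an irreducible curve $C$ a \emph{mirror} of $H$ if it is fixed pointwise by a polynomial involution $\sigma$ with $\sigma H^N\sigma=H^{-N}$ for some $N\ge1$. In characteristic zero, Dujardin--Favre \cite{DF} proved that mirrors contain infinitely many periodic points, and conjectured that no other curves do. This dynamical Manin--Mumford conjecture was recently proved by Gauthier--Zhang \cite{GZ}.

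From now on, $\Omega$ has characteristic $p>0$. If $H$ is defined over $\Fbar$, its periodic points are exactly the points of $\Aff^2(\Fbar)$, and the problem is trivial. We call $H$ \emph{isotrivial} if it is conjugate to an automorphism defined over $\Fbar$. Our first main result is that the Dujardin--Favre conjecture holds for all other automorphisms of H\'enon type with $d$ prime to $p$.

\begin{Theorem}[see Section~\ref{sec:tame}]\label{thm:A}
Let $H$ be a non-isotrivial automorphism of H\'enon type over $\Omega$ with $p\nmid d$. Then an irreducible curve $C\subset\Aff^2$ contains infinitely many periodic points of $H$ if and only if $C$ is a mirror of $H$.
\end{Theorem}

In particular, if the Jacobian of such an $H$ is not a root of unity, then every infinite set of periodic points is Zariski dense.

We compare Theorem~\ref{thm:A} with earlier work. The arguments of \cite{DF,GZ} depend on archimedean places. Equidistribution of small points, together with a rigidity theorem for complex Julia sets, shows that the forward and backward Green functions are proportional on $C$. A quotient of powers of the two B\"ottcher coordinates then has modulus $1$, and is therefore constant. In characteristic $p$ all places are nonarchimedean, and an analytic function of modulus $1$ need not be constant. The same obstacle occurs in one-variable dynamics; see the discussion in Ghioca \cite{Gh}, who treats simultaneously preperiodic points for a family of polynomials. The Manin--Mumford theorem for Drinfeld modules is due to Scanlon \cite{Sc}, and common periodic points of two surface automorphisms are studied by Abboud \cite{Ab2}. We know of no earlier classification of the curves in Theorem~\ref{thm:A} in positive characteristic, even for quadratic H\'enon maps.

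\subsection{Degrees divisible by $p$}
When $p$ divides $d$, there are curves that have no counterpart in characteristic zero.

\begin{Proposition}[see Proposition~\ref{prop:example}]\label{prop:B}
For every $p$, there are a non-isotrivial H\'enon map $H$ over $\FF_p(t)$, whose degree is not a power of $p$, and a curve that contains infinitely many periodic points of $H$ but is not a mirror of $H$.
\end{Proposition}

The example comes from an Artin--Schreier covering. We therefore call $C$ a \emph{virtual mirror} of $H$ if there exist an integral affine surface $W$, a finite surjective morphism $\pi\colon W\to\Aff^2$, automorphisms $F,\sigma$ of $W$, and $N\ge1$ such that
\[
 \pi F=H^N\pi,\qquad \sigma^2=\mathrm{id},\qquad \sigma F\sigma=F^{-1},
\]
and such that $C$ is the image under $\pi$ of a curve fixed pointwise by $\sigma$.

\begin{Theorem}[see Section~\ref{sec:infinite}]\label{thm:C}
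Let $H$ be a non-isotrivial automorphism of H\'enon type over $\Omega$ such that none of $d_1,\dots,d_r$ is a power of $p$. Then an irreducible curve $C$ contains infinitely many periodic points of $H$ if and only if $C$ is a virtual mirror of $H$.
\end{Theorem}

\subsection{Points of small height}
Suppose that $\Omega=\overline{\FF_p(t)}$, and let $h$ be the Weil height on $\Aff^2(\Omega)$. We consider the canonical height (cf.\ \cite{In,Ka})
\[
 \hhat(z)=\limsup_{n\to\infty}d^{-n}\bigl(h(H^nz)+h(H^{-n}z)\bigr).
\]

\begin{Theorem}[see Section~\ref{sec:infinite}]\label{thm:D}
Let $\Omega=\overline{\FF_p(t)}$, and let $H$ be as in Theorem~\ref{thm:C}. If an irreducible curve $C$ is not a virtual mirror of $H$, then $\{z\in C(\Omega)\mid \hhat(z)<\varepsilon\}$ is finite for some $\varepsilon>0$.
\end{Theorem}

\subsection{Comparison of the two directions of iteration}
Our proofs follow the outline of \cite{GZ}. We use equidistribution to compare the two Green functions on $C$, and we deduce that the orbit of the diagonal of $C$ under $H\times H^{-1}$ is not Zariski dense in $\Aff^4$. Three steps need new arguments.

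The first replaces complex analysis. We consider a quotient $q_n$ of powers of coordinates of $H^n$ and $H^{-n}$ on $C$, normalized to equal $1$ at infinity. If $q_n-1$ does not vanish there to an order comparable with $d^n$, then the Schwarz lemma and the product formula bound the prime-to-$p$ denominators of the slopes of the Green functions. On the other hand, we show that these denominators are unbounded at every place of bad reduction.

The second is a construction of an auxiliary polynomial. It is a truncated form of the algebraicity criterion of Xie \cite{Xi} that is used in \cite{GZ}. It needs no B\"ottcher coordinates, which are not available when $p\mid d$.

The third replaces the simple connectedness of $\Aff^2$. When $p\nmid d$, we remove the finite cover by comparing value groups of valuations at infinity.

The first two steps use the hypothesis on $d_1,\dots,d_r$, and we do not treat the remaining degrees.

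\begin{Question}
Does Theorem~\ref{thm:C} remain true when some $d_j$ is a power of $p$?
\end{Question}

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and collects basic facts. In Section~\ref{sec:local} we study slopes of Green functions over a valued field. In Section~\ref{sec:global} we work over a function field and estimate the order of vanishing of $q_n-1$. In Section~\ref{sec:surface} we construct the surface $W$. Section~\ref{sec:infinite} shows that virtual mirrors contain infinitely many periodic points, and completes the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:tame}, and Proposition~\ref{prop:B} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

In this section, we put $H$ in a normal form and establish the properties of Green functions that we need.

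\subsection{Notation and terminology}
\begin{itemize}
\item Curves are irreducible, and $\log^+t=\log\max\{t,1\}$.
\item Seminorms are multiplicative and nonarchimedean. A seminorm on an $\Omega$-algebra is \emph{geometric} if $|c|=1$ for all $c\in\Omega^\times$.
\item A \emph{function field} is a field $K=k(B)$, where $B$ is a smooth projective curve over an algebraically closed field $k$. Its places are the closed points $v$ of $B$, with $|\cdot|_v=\exp(-\ord_v)$. We write $\KK_v$ for the completed algebraic closure of $K_v$.
\item If $\Phi$ is an automorphism of a variety and $Z$ is a closed subset with $\Phi(Z)\subset Z$, then $\Phi(Z)=Z$, since the chain $\Phi^n(Z)$ is stationary. We refer to this fact as \emph{recurrence}.
\end{itemize}

\subsection{Normal forms}
Our statements are invariant under conjugation, which changes $\hhat$ only by a bounded factor. So let $H$ be a composition of $r$ H\'enon maps, and write $(x_1,x_0)$ for the coordinates of $\Aff^2$. There are polynomials $x_j\in A:=\Omega[x_0,x_1]$, for $j\in\ZZ$, with
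\begin{equation}\label{eq:rec}
 x_{j+1}=f_j(x_j)-\delta_jx_{j-1},\qquad x_j\circ H=x_{j+r},
\end{equation}
where $f_j$, $\delta_j$ and $d_j=\deg f_j$ depend only on $j$ modulo $r$. Any two consecutive $x_j$ generate $A$.

After an $r$-periodic rescaling of the $x_j$, each $f_j$ is monic. The equations for $r$-periodic solutions of \eqref{eq:rec} have no solution at infinity, so they have a solution in $\Omega^r$. Translating by it, we also get $f_j(0)=0$. We assume these normalizations throughout. By the \emph{coefficients} of $H$ we mean the $\delta_j$ and the coefficients of the $f_j$. If $H$ is not isotrivial, one of them is transcendental over $\FF_p$.

Choose $r$-periodic constants $\kappa_j\ne0$ with $\kappa_{j+1}=\delta_{1-j}\kappa_j^{d_{1-j}}$. Then the polynomials $y_j=\kappa_jx_{1-j}$ satisfy a normalized recursion of the same form, and $y_j\circ H^{-1}=y_{j+r}$. Thus every statement about $H$ and the $x_j$ has a counterpart for $H^{-1}$ and the $y_j$. We define positive rational numbers $e_j$ and $e_j'$ by
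\[
 e_1=1,\qquad e_{j+1}=d_je_j,\qquad e'_j=1/e_{2-j}.
\]
The $e'_j$ play the role of the $e_j$ for $H^{-1}$.

\subsection{Green functions and degrees}
Let $K$ be a field containing the coefficients of $H$ and the $\kappa_j$. For a seminorm on $K[x_0,x_1]$, we set
\[
 G^+=\lim_{j\to\infty}\frac{\log^+|x_j|}{e_j},\qquad G^-=\lim_{j\to\infty}\frac{\log^+|y_j|}{e'_j}.
\]
These are the usual Green functions $\lim d^{-n}\log^+\|H^{\pm n}\|$ of \cite{In,Ka}.

\begin{Lemma}\label{lem:green}
The limits exist. Let $R\ge1$ bound the absolute values of the coefficients of $H$.
\begin{enumerate}
\item If $|x_{i-1}|\le\max\{|x_i|,R\}$, then for all $j\ge i$ we have
\[
 \max\{\log|x_j|,\log R\}=\max\{e_jG^+,\log R\}.
\]
\item If $G^+=G^-=0$, then $|x_j|\le R$ for all $j$.
\item If the seminorm is geometric and unbounded, and $\log|\cdot|$ takes values in $\ZZ\cup\{-\infty\}$, then $G^+$ and $G^-$ are positive rational numbers.
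\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $|x_{j-1}|\le\max\{|x_j|,R\}$. Then \eqref{eq:rec} gives
\[
 \max\{|x_{j+1}|,R_1^{d_j}\}=\max\{|x_j|,R_1\}^{d_j}\quad\text{for all }R_1\ge R,
\]
and the hypothesis passes from $j$ to $j+1$. Hence $e_j^{-1}\log^+|x_j|$ either is eventually constant or tends to $0$, and iterating the identity gives (1). If the hypothesis holds for no $j$, then $|x_j|$ is strictly decreasing and greater than $R$, and $G^+=0$.

For (2), suppose that $|x_j|>R$ and $G^+=0$. By (1), $|x_{i-1}|>|x_i|$ for all $i\le j$. So $|\delta_ix_{i-1}|=|x_i|^{d_i}$ for $i<j$. Then $|x_{i-1}|/R\ge(|x_i|/R)^{d_i}$, and $G^->0$.

For (3), take $R=1$. As positive integers cannot decrease forever, (1) applies for some $i$. The $x_j$ with $j\ge i$ generate $A$, so one of them has $|x_j|>1$, and $G^+=e_j^{-1}\log|x_j|$.
\end{proof}

The next lemma describes the eigenvaluation of $H$ in the sense of \cite{FJ}.

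\begin{Lemma}\label{lem:deg}
There is a valuation $-\deg^+$ on $\Omega(x_0,x_1)$, trivial on $\Omega$, with rational values and residue field $\Omega$, that has the following properties.
\begin{enumerate}
\item We have $\deg^+x_j=e_j$ and $\deg^+(P\circ H)=d\deg^+P$. Further, $\deg^+P>0$ for every non-constant $P\in A$.
\item For a geometric seminorm with $G^+>0$ and for $0\ne P\in A$, we have $\log|P\circ H^n|=d^nG^+\deg^+P$ for all large $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Using \eqref{eq:rec} to eliminate $x_j^{d_j}$ lowers the total degree in the variables $x_j$. So $A$ is spanned by the finite products $\prod x_j^{k_j}$ with $0\le k_j<d_j$. Their weights $\sum k_je_j$ are distinct, because $\sum_{j<l}k_je_j<e_l$. For a seminorm as in (2), Lemma~\ref{lem:green}~(1) gives $\log|x_j|=e_jG^+$ for large $j$. Thus (2) holds with $\deg^+P$ equal to the largest weight in any expansion of $P$. Such seminorms exist by Lemma~\ref{lem:green}~(3), so $-\deg^+$ is a well-defined valuation. Two polynomials of the same weight are proportional modulo terms of smaller weight, so the residue field is $\Omega$.
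\end{proof}

By (1), a finite-dimensional subspace of $A$ that is invariant under an iterate of $H$ consists of constants. In particular, $H$ has no periodic curve, and each iterate has finitely many fixed points.

\subsection{Curves: setting}\label{subsec:setting}
Let $C\subset\Aff^2$ be a curve. Let $\Ct$ be its normalization, $\Cb$ the smooth completion of $\Ct$, and $S=\Cb\setminus\Ct$. For $s\in S$, let $a_s,b_s\in\QQ_{>0}$ be the values of $G^+,G^-$ at the seminorm $\exp(-\ord_s)$. We fix $n_0\ge1$ such that
\[
 -\ord_sx_j=e_ja_s,\qquad -\ord_sy_j=e'_jb_s\qquad(j\ge rn_0,\ s\in S).
\]
A \emph{field of definition} is a subfield of $\Omega$ over which $H$, the $\kappa_j$, the smooth curve $\Cb$, the map $\Ct\to C$ and each point of $S$ are defined. Given an absolute value on such a field, we write $\Ct^{\an}\subset\Cb^{\an}$ for the Berkovich curves over its completed algebraic closure.

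\begin{Lemma}\label{lem:curve}
Let $K$ be a field of definition. There is a finite set $E\subset K$ such that, for every absolute value on $K$ and $c=\max_{t\in E}\log^+|t|$, we have
\begin{align*}
 \max\{\log|x_j|,c\}&=\max\{e_jG^+,c\},\\
 \max\{\log|y_j|,c\}&=\max\{e'_jG^-,c\}
\end{align*}
on $\Ct^{\an}$ for all $j>rn_0$.
\end{Lemma}

\begin{proof}
Let $i=rn_0+1$. The map $x_i\colon\Ct\to\Aff^1$ is finite, and $x_{i-1}/x_i$ vanishes on $S$. So $x_{i-1}$ is a root of a polynomial $T^m+\sum_{l=1}^mP_l(x_i)T^{m-l}$ with $\deg P_l<l$. If $R\ge1$ bounds the coefficients of the $P_l$, then $|x_{i-1}|\le\max\{|x_i|,R\}$. We now apply Lemma~\ref{lem:green}~(1), and argue in the same way for the $y_j$.
\end{proof}

Thus $G^\pm$ are continuous, proper and subharmonic on $\Ct^{\an}$. Where they are positive, they are harmonic with rational slopes. By the minimum principle, each of them vanishes somewhere. We denote by $\Ucal_s$ the connected component of $\{G^+>0\}\cup S$ that contains $s\in S$.

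\subsection{Potential theory on curves}
We refer to \cite{BPR,Th} for the following facts. A point $\xi$ of type $2$ has a residue curve, of genus at most that of $\Cb$, whose closed points correspond to the directions at $\xi$. A rational function $\varphi$ with $|\varphi(\xi)|\le1$ has a reduction $\overline\varphi$ on this curve, of degree at most $\deg\varphi$. If $\overline\varphi\ne0$, the outgoing slopes of $-\log|\varphi|$ at $\xi$ are the orders of $\overline\varphi$. The point $\xi$ has arbitrarily small neighborhoods made up of $\xi$, open discs, and finitely many open annuli. A harmonic function is constant on an open disc, and on an open annulus it is an affine function of the logarithm of the radius.

We will use the following form of Harnack's principle.

\begin{Lemma}\label{lem:harnack}
Let $\Ucal\subset\Cb^{\an}$ be connected and open. Let $(u_n)$ be a sequence of functions such that, on every relatively compact open subset of $\Ucal$, the function $u_n$ is subharmonic and nonpositive for all large $n$. If $u_n(s)\to0$ at a classical point $s\in\Ucal$, then every slope of $u_n$ at every point of type $2$ of $\Ucal$ tends to $0$.
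\end{Lemma}

\begin{proof}
Suppose that $u_n(\xi)\to0$ at a point $\xi$ of type $2$, and take a relatively compact neighborhood of $\xi$ as above. The slopes into the discs are nonpositive by the maximum principle. On the skeleton of an annulus of length $l$, the function $u_n$ is convex and nonpositive, so its initial slope is at most $|u_n(\xi)|/l$. Since the sum of all slopes at $\xi$ is nonnegative, each of them tends to $0$. By convexity again, $u_n\to0$ at the other end of any relatively compact annulus with end $\xi$. Any two points of type $2$ in $\Ucal$ are joined by a finite chain of such annuli. Finally, $u_n\to0$ at the boundary point of a small disc around $s$, by the maximum principle.
\end{proof}

\section{Slopes of Green functions over a valued field}\label{sec:local}

In this section, we work over a complete algebraically closed field $\KK$ of characteristic $p$ with a non-trivial absolute value. We show that the slopes of $G^+$ on a curve detect bad reduction.

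\begin{Theorem}\label{thm:local}
Suppose that no $d_j$ is a power of $p$, and that
\begin{enumerate}
\item[(i)] $G^+$ and $G^-$ have the same zero set $\Kcal$ in $\Ct^{\an}$;
\item[(ii)] for some $s\in S$ and some integer $M\ge1$, all slopes of $G^+$ at points of type $2$ of $\Ucal_s$ lie in $M^{-1}\ZZ[1/p]$.
\end{enumerate}
Then all coefficients of $H$ have absolute value at most $1$.
\end{Theorem}

\subsection{An integral form of the recursion}
Let $\rho_j$ be the largest absolute value of a root of $f_j$. The equations
\[
 t_j=\max\bigl\{\rho_j,\ t_{j+1}^{1/d_j},\ (|\delta_j|t_{j-1})^{1/d_j}\bigr\}\qquad(j\in\ZZ/r\ZZ)
\]
have a positive solution, because they are the fixed point equations of a contraction in the variables $\log t_j$. The $\log t_j$ solve a nonsingular linear system over $\QQ$ with constant terms in $\log|\KK^\times|$. So $t_j=|\lambda_j|$ for some $\lambda_j\in\KK^\times$. In terms of $z_j=x_j/\lambda_j$, the recursion reads
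\begin{equation}\label{eq:z}
 \alpha_jz_{j+1}+\beta_jz_{j-1}=g_j(z_j),
\end{equation}
where $\alpha_j=\lambda_{j+1}/\lambda_j^{d_j}$ and $\beta_j=\delta_j\lambda_{j-1}/\lambda_j^{d_j}$ are integral, and $g_j$ is monic and integral with $g_j(0)=0$. Writing bars for reductions, we have
\begin{equation}\label{eq:min}
 \overline\alpha_j=\overline\beta_j=0\ \Longrightarrow\ \overline g_j\text{ has at least two distinct roots},
\end{equation}
since in this case $t_j=\rho_j$.

If $|z_j|>1$ and $|z_j|\ge|z_{j-1}|$, then \eqref{eq:z} gives $|z_{i+1}|=|z_i|^{d_i}/|\alpha_i|$ for all $i\ge j$. Hence
\begin{equation}\label{eq:escape}
 G^+=\frac{\log|z_j|}{e_j}+\sum_{i\ge j}\frac{\log|\alpha_i|^{-1}}{e_{i+1}}>0 .
\end{equation}
Similarly, if $|z_j|>1$ and $|z_j|\ge|z_{j+1}|$, then
\begin{equation}\label{eq:escapeback}
 G^-=e_{j+1}\log|z_j|+\sum_{i\le j}e_i\log|\beta_i|^{-1}>0 .
\end{equation}
Whenever $|z_j|>1$, either \eqref{eq:escape} applies at $j$ or \eqref{eq:escapeback} applies at $j-1$. So under (i), $\Kcal$ is the set where $|z_j|\le1$ for all $j$.

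\begin{Lemma}\label{lem:past}
Suppose that $\overline\alpha_N=0$, and let $\xi$ be a point of type $2$ with $|z_j(\xi)|\le1$ for $0\le j\le N+1$. Then the reduction $\overline z_j$ at $\xi$ is constant whenever $1\le j\le N$ and $2^j$ exceeds the degree of $x_0$ on $\Cb$.
\end{Lemma}

\begin{proof}
Let $m_i\ge0$ be the order of the pole of $\overline z_i$ at a point of the residue curve. By \eqref{eq:z}, $d_im_i\le\max\{m_{i-1},m_{i+1}\}$ for $1\le i<N$, and $d_Nm_N\le m_{N-1}$. By descending induction, $d_im_i\le m_{i-1}$ for $1\le i\le N$. Thus $2^jm_j\le m_0\le\deg x_0$, and $m_j=0$.
\end{proof}

A \emph{block} is a pair $N<N'$ of successive indices at which $\overline\alpha_j$ vanishes. Given a block and an element $c$ of the residue field, we define polynomials in a variable $T$ by $P_N=c$, $P_{N+1}=T$, and
\begin{align*}
 \overline\alpha_jP_{j+1}&=\overline g_j(P_j)-\overline\beta_jP_{j-1}\qquad(N<j<N'),\\
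 Q&=\overline g_{N'}(P_{N'})-\overline\beta_{N'}P_{N'-1}.
\end{align*}
The degrees of the $P_j$ increase strictly, and $\deg Q=d_{N+1}\cdots d_{N'}\le d$.

\begin{Lemma}\label{lem:roots}
Suppose that $d_{N'}$ is not a power of $p$. If $\overline\beta_{N'}=0$ or $N'\ge N+2$, then $Q$ has at least two distinct roots.
\end{Lemma}

\begin{proof}
If $\overline\beta_{N'}=0$, this follows from \eqref{eq:min}. So let $\overline\beta_{N'}\ne0$ and $N'\ge N+2$, and suppose that $Q$ has a single root. Put $P=P_{N'}$, and write $d_{N'}=qm$, where $q$ is a power of $p$ and $m>1$ is prime to $p$. Then $Q=Q_1^m$ for a polynomial $Q_1$. Since $p\nmid m$, we can also write $\overline g_{N'}=B^m+B_1$ with $\deg B=q$ and $\deg B_1<(m-1)q$. Thus
\[
 \prod_{\zeta^m=1}\bigl(B(P)-\zeta Q_1\bigr)=\overline\beta_{N'}P_{N'-1}-B_1(P).
\]
At most one factor on the left has degree less than $q\deg P$. So the left side is zero or has degree at least $(m-1)q\deg P$. The right side has smaller degree, so both sides vanish. This is impossible, because $0<\deg P_{N'-1}<\deg P$.
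\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
If all $\alpha_j$ and $\beta_j$ are units, then $t_{j+1}=t_j^{d_j}=|\delta_j|t_{j-1}$. By periodicity $t_j=1$, so $|\delta_j|=1$ and $\rho_j\le1$, as desired. We show that the other cases do not occur.

\smallskip
\textbf{Case 1.}\quad Suppose that all $\beta_j$ are units and some $\alpha_j$ is not. (The case with $\alpha$ and $\beta$ exchanged is symmetric, as we use only (i) here.) If $|z_j|\le1$ and $|z_{j+1}|\le1$, then $|z_i|\le1$ for all $i\le j$, and $G^-=0$. Hence
\[
 \Kcal=\{|z_j|\le1,\ |z_{j+1}|\le1\}\quad\text{for every }j.
\]
Take a boundary point $\xi$ of $\Kcal$. The closed unit disc with its Gauss point removed is open. So, for every $j$, one of $z_j,z_{j+1}$ maps $\xi$ to the Gauss point. Thus $\xi$ has type $2$, and one of $\overline z_j,\overline z_{j+1}$ is non-constant. For large $j$ this contradicts Lemma~\ref{lem:past}.

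\smallskip
\textbf{Case 2.}\quad Suppose that some $\alpha_j$ and some $\beta_j$ are not units. Then there is a block with $N'\ge N+2$ or $\overline\beta_{N'}=0$: if no block has $N'\ge N+2$, all $\overline\alpha_j$ vanish, and we may choose $N'$ freely. By periodicity, we may take $N$ arbitrarily large.

The function $z_{N+1}$ has a pole at $s$. The component of $\{|z_{N+1}|>1\}\subset\Cb^{\an}$ containing $s$ lies in $\Ucal_s$. Let $\xi$ be a boundary point of this component. Then $z_{N+1}$ maps $\xi$ to the Gauss point, so $\theta=\overline z_{N+1}$ is non-constant.

We claim that $|z_j(\xi)|\le1$ for $0\le j\le N+1$ when $N$ is large. By Lemma~\ref{lem:curve}, $G^+(\xi)\to0$ as $N\to\infty$. By (i) and the compactness of $\{G^+\le1\}$, also $G^-(\xi)\to0$. If the claim fails, we apply \eqref{eq:escapeback} at the largest offending index. This gives $G^-(\xi)\ge\sum_{i\le0}e_i\log|\beta_i|^{-1}$, which is a positive constant. The claim follows.

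By Lemma~\ref{lem:past}, $\overline z_N$ is a constant $c$. So $|z_j(\xi)|\le1$ and $\overline z_j=P_j(\theta)$ for $N\le j\le N'$, and the reduction of $\alpha_{N'}z_{N'+1}$ is $Q(\theta)\ne0$. Hence $|z_{N'+1}|>\max\{1,|z_{N'}|\}$ near $\xi$, and \eqref{eq:escape} holds there with $j=N'+1$. It follows that $\xi\in\Ucal_s$, and that the slopes of $-e_{N'+1}G^+$ at $\xi$ are the orders of $Q(\theta)$.

Let $\ell\ne p$ be a prime dividing $d$. By (ii), all orders of $Q(\theta)$ are divisible by a power of $\ell$ that tends to infinity with $N$. By Lemma~\ref{lem:roots}, $Q$ has distinct roots $c_1,c_2$. Since $\deg Q\le d$, all ramification indices of $\theta$ over $c_1,c_2,\infty$ are divisible by a power $L$ of $\ell$, with $L\to\infty$. Write $\theta=\theta_0^{p^i}$ with $\theta_0$ separable, of degree $n$. Then all ramification indices of $\theta_0$ over three points of $\PP^1$ are at least $L$, and $n\ge L$. For $L\ge3$, the Riemann--Hurwitz inequality gives
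\[
 2\,\mathrm{genus}(\Cb)-2\ \ge\ -2n+3n(1-1/L)\ \ge\ L-3 .
\]
This is false for large $N$, and the proof is complete. \qed

\section{Curves with points of small height}\label{sec:global}

In this section, we assume that no $d_j$ is a power of $p$. We write $d=p^\nu m$ with $p\nmid m$, so that $m>1$. On $\Cb$ we consider the functions
\[
 X_n=x_{rn+1},\qquad Y_n=y_{rn+1},\qquad q_n=X_n^b/Y_n^a,
\]
where $a,b$ are positive integers with $b\sum_sa_s=a\sum_sb_s$. Our aim is the following estimate.

\begin{Theorem}\label{thm:contact}
Let $H$ be non-isotrivial. Suppose that $C$ contains infinitely many periodic points, or that $\Omega=\overline{\FF_p(t)}$ and $C$ contains a sequence of distinct points with $\hhat\to0$. Then $ba_s=ab_s$ for every $s\in S$; we denote this number by $w_s$. After replacing $(a,b)$ by a multiple, there is $\eta>0$ such that
\begin{equation}\label{eq:contact}
 \ord_s(q_n-1)\ge\eta\,w_sd^n\qquad(s\in S,\ n\ge n_0).
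\end{equation}
\end{Theorem}

In the next two subsections, we fix a field of definition that is a function field $K=k(B)$. We assume that some coefficient of $H$ is not in $k$, and we let $v_0$ be a pole of that coefficient. We also assume that $C(\overline K)$ contains a sequence of distinct points with $\hhat\to0$, where heights are taken relative to $K$. The constant $c_v$ of Lemma~\ref{lem:curve} at $v$ is zero for all but finitely many $v$.

\subsection{Proportionality of Green functions}
We use Gubler's equidistribution theorem \cite[Theorem~1.1]{Gu} in the following form. Let $\overline L$ be an ample line bundle on $\Cb$ with a semipositive adelic metric such that $h_{\overline L}(\Cb)\ge0$. If a sequence of distinct points has $h_{\overline L}\to0$, then its Galois orbits equidistribute to $c_1(\overline L)_v/\deg L$ at every place $v$. (The fundamental inequality \cite[\S5]{Gu} shows that $h_{\overline L}(\Cb)=0$ in this situation.)

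As in \cite{DF,GZ}, we apply this to $G^+$ and $G^-$. We also apply it to a maximum of the two; metrics of that kind were constructed over function fields by Hsia--Kawaguchi \cite{HK}.

\begin{Proposition}\label{prop:prop}
We have $ba_s=ab_s$ for all $s\in S$, and $bG^+_v=aG^-_v$ on $\Ct_v^{\an}$ for all $v$. Further, $q_n(s)\in k^\times$ for all $s\in S$ and $n\ge n_0$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:curve}, the functions $G^+_v$, $G^-_v$ and $\max\{bG^+_v,aG^-_v\}$ differ by $O(c_vd^{-n})$ from
\[
 d^{-n}\log^+|X_n|_v,\quad d^{-n}\log^+|Y_n|_v,\quad d^{-n}\log\max\{1,|X_n|_v^b,|Y_n|_v^a\},
\]
respectively. The latter come from the standard metric on $\OO(1)$ via morphisms to projective spaces. So our three families of functions define semipositive adelic metrics on the ample $\QQ$-divisors
\[
 \sum a_s[s],\qquad\sum b_s[s],\qquad\sum\max\{ba_s,ab_s\}[s],
\]
and $\Cb$ has nonnegative height for each of them. The associated heights of points are nonnegative and $O(\hhat)$. By equidistribution, the Laplacians of the three functions on $\Ct_v^{\an}$ are proportional. Let $J_v$ be their common support.

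Both $G_v^+$ and $G_v^-$ vanish on $J_v$ and are harmonic off $J_v$. On a component of $\Cb_v^{\an}\setminus J_v$, both are positive if the component meets $S$, and both vanish otherwise. So condition (i) of Theorem~\ref{thm:local} holds at every place.

By the choice of $a,b$, the function $\Delta_v=bG_v^+-aG_v^-$ is harmonic on $\Ct_v^{\an}$. Suppose that $ba_s\ne ab_s$ for some $s$. Then the Laplacian of
\[
 \max\{\Delta_v,0\}=\max\{bG_v^+,aG_v^-\}-aG_v^-
\]
has positive mass, so its support is $J_v$. On the other hand, $\Delta_v$ factors through a skeleton of $\Ct_v^{\an}$, which has finitely many edges and rays, and it is affine on each of them. Hence $J_v$ is a finite subset of the skeleton. It follows that $G^+_v$ has only finitely many slopes, and condition (ii) of Theorem~\ref{thm:local} holds. At $v=v_0$ this is a contradiction.

Thus $ba_s=ab_s$ for all $s$. Now $\Delta_v$ is harmonic on $\Cb_v^{\an}$, hence constant, and it vanishes on $J_v$. Finally, Lemma~\ref{lem:curve} gives $|q_n|_v=1$ near $s$ for every $v$, so $q_n(s)\in k^\times$.
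\end{proof}

\subsection{Order of contact at infinity}

\begin{Proposition}\label{prop:schwarz}
If $q_{n_0}(s)=1$ for all $s\in S$, then \eqref{eq:contact} holds for some $\eta>0$.
\end{Proposition}

\begin{proof}
For $j>rn_0$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:approx}
 x_{j+1}=x_j^{d_j}\bigl(1+O(1/x_j)\bigr)\quad\text{at every }s\in S,
\end{equation}
and similarly for the $y_j$. With $\eta_0=1/\max\{a,b\}$, we obtain
\begin{equation}\label{eq:qrec}
 \ord_s\bigl(q_{n+1}/q_n^d-1\bigr)\ge\eta_0w_sd^n\qquad(n\ge n_0).
\end{equation}
In particular $q_n(s)=1$, and so $\ord_s(q_n^d-1)=p^\nu\ord_s(q_n-1)$. Put
\[
 \tau_n=\min_{s\in S}\ \ord_s(q_n-1)/w_s .
\]
It suffices to show that $p^\nu\tau_n\ge\eta_0d^n$ for all $n\ge n_0$. Suppose that this fails for some $n$. Then \eqref{eq:qrec} gives $\tau_{n+1}=p^\nu\tau_n$, with the minimum attained at the same point, and the inequality fails for $n+1$ as well. Hence there are $\tau\in\QQ_{>0}$ and $s\in S$ with
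\[
 \ord_s(q_n-1)/w_s=\tau_n=\tau p^{\nu n}\quad\text{for all large }n.
\]

Put $G_v=bG_v^+=aG_v^-$ and $\varepsilon_{n,v}=c_v/(\eta_0d^n)$. By Lemma~\ref{lem:curve}, on the open set $\{G_v>\varepsilon_{n,v}\}\cup S$ we have $d^nG_v=b\log|X_n|_v$ and $|q_n|_v=1$. On this set, consider
\[
 u_{n,v}=\log|q_n-1|_v+\tau_n(G_v-\varepsilon_{n,v}).
\]
By the definition of $\tau_n$, this function extends subharmonically across $S$. It is at most $\tau_n(G_v-\varepsilon_{n,v})$, which tends to $0$ at the boundary. So $u_{n,v}\le0$ by the maximum principle.

Let $A_n,B_n\in K^\times$ be the leading coefficients of $q_n-1$ and $X_n$ at $s$, with respect to a local parameter defined over $K$. Then
\[
 u_{n,v}(s)=\log|A_n|_v+\tau_nbd^{-n}\log|B_n|_v-\tau_n\varepsilon_{n,v}.
\]
The product formula gives
\[
 \sum_vu_{n,v}(s)=-\frac{\tau}{\eta_0m^n}\sum_vc_v\longrightarrow0 .
\]
All terms are nonpositive, so $u_{n,v_0}(s)\to0$.

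We now apply Lemma~\ref{lem:harnack} on $\Ucal_s$ at the place $v_0$. Let $\mu\in\QQ$ be a slope of $G^+_{v_0}$ at a point of type $2$ of $\Ucal_s$. The corresponding slope of $u_{n,v_0}$ lies in $\ZZ+p^{\nu n}\tau b\mu$ and tends to $0$. This forces $\tau b\mu\in\ZZ[1/p]$. Thus condition (ii) of Theorem~\ref{thm:local} holds at $v_0$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:contact}}
If $\Omega=\overline{\FF_p(t)}$, we take $k=\Fbar$. By Proposition~\ref{prop:prop}, the $q_{n_0}(s)$ are roots of unity. After replacing $(a,b)$ by a multiple, Proposition~\ref{prop:schwarz} applies.

Now let $\Omega$ be arbitrary, and suppose that $C$ contains infinitely many periodic points. Periodic points are algebraic over any field of definition, so we may assume that $\Omega$ has finite transcendence degree over $\FF_p$. Let $t$ be a transcendental coefficient of $H$. Consider any algebraically closed subfield $k$ with $t\notin k$ over which $\Omega$ has transcendence degree $1$. There is a field of definition $K=k(B)$ with $\overline K=\Omega$, and periodic points have height $0$. So Proposition~\ref{prop:prop} gives $ba_s=ab_s$ and $\zeta:=q_{n_0}(s)\in k^\times$.

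The element $\zeta$ does not depend on $k$. If it were transcendental, we could choose $k$ with $\zeta\notin k$. Indeed, any $k$ will do if $t$ and $\zeta$ are algebraically dependent, and otherwise we take $k$ containing $\zeta-t$. Hence $\zeta$ is a root of unity, and we conclude as before. \qed

\section{Construction of an invariant surface}\label{sec:surface}

In this section, we deduce from \eqref{eq:contact} that $C$ is a virtual mirror. As in \cite{GZ}, we consider the automorphism $\Phi=H\times H^{-1}$ of $\Aff^4$ and the curves
\[
 Z_n=\{(H^nz,H^{-n}z)\mid z\in C\}=\Phi^n(Z_0).
\]

\begin{Proposition}\label{prop:siegel}
Under the hypotheses of Theorem~\ref{thm:contact}, $\bigcup_{n\in\ZZ}Z_n$ is not Zariski dense in $\Aff^4$.
\end{Proposition}

\begin{proof}
We use the coordinates $(x_1,x_0)$ on the first factor and $(y_1,y_0)$ on the second, and we put
\[
 T_1=\frac1{x_1},\quad T_2=\frac{x_0}{x_1},\quad T_3=\frac1{y_1},\quad T_4=\frac{y_0}{y_1},\quad U=\frac{x_1^b}{y_1^a}-1 .
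\]
For $l\ge1$, the polynomial $x_{rl+1}$ is $x_1^{d^l}$ plus terms of smaller total degree, and similarly for $y_{rl+1}$. So
\[
 x_{rl+1}=x_1^{d^l}P_l(T_1,T_2),\qquad y_{rl+1}=y_1^{d^l}Q_l(T_3,T_4),
\]
where $P_l,Q_l$ are polynomials with constant term $1$.

Let $\OO=\Omega[[T_1,T_2,T_3,T_4,U]]$ be the ring of power series in five independent variables. For $M\ge1$, let $I\subset\OO$ be the ideal generated by
\[
 T_1^M,\quad T_2^M,\quad T_4^M,\quad T_3^a-(1+U)T_1^b,\quad \Psi_l=(1+U)^{d^l}P_l^b-Q_l^a .
\]
Modulo $T_1,\dots,T_4$, the series $\Psi_l$ is $(1+U)^{d^l}-1$, which has order $p^{\nu l}$. Hence
\[
 \dim_\Omega\OO/I\le M^3\dim_\Omega\OO/(T_1,T_2,T_4,T_3^a,\Psi_l)\le ap^{\nu l}M^3 .
\]
Let $\theta=1/(2\max\{a,b\})$, $D=\lfloor\eta d^l/5\rfloor$ and $M=\lceil5D/\theta\rceil$. Since $d>p^\nu$, we can fix $l$ with $D^4>ap^{\nu l}M^3$. Then $I$ contains a nonzero polynomial $R(T_1,T_2,T_3,T_4)$ of degree less than $D$ in each variable.

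For $n\ge n_0$, we pull back our five functions to $\Cb$ by $z\mapsto(H^nz,H^{-n}z)$, and expand them at $s\in S$. Each $T_i$ has order at least $\theta w_sd^n$, and $U=q_n-1$ has positive order, so we may substitute them in power series. The fourth generator of $I$ becomes $0$. The fifth becomes $(q_{n+l}-1)Q_l^a$, which has order at least $\eta d^lw_sd^n$ by \eqref{eq:contact}. Therefore $R$ has order at least $5Dw_sd^n$.

Now $(x_1y_1)^{2D}R$ is a nonzero polynomial on $\Aff^4$, and the pull-back of $(x_1y_1)^{2D}$ has a pole of order at most $4Dw_sd^n$ at $s$. So the pull-back of this polynomial is regular on $\Ct$ and vanishes on $S$, and hence it is zero. Thus the $Z_n$ with $n\ge n_0$ are not Zariski dense. By recurrence, their closure contains every $Z_n$.
\end{proof}

The next proposition is the part of \cite[\S2]{GZ} that remains valid in characteristic $p$.

\begin{Proposition}\label{prop:W}
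Suppose that $\bigcup Z_n$ is not Zariski dense. Then, for some $N\ge1$, the closure $W$ of $\bigcup_{n\in N\ZZ}Z_n$ is an irreducible surface, and both projections $\pi_1,\pi_2\colon W\to\Aff^2$ are finite. In particular, $C$ is a virtual mirror.
\end{Proposition}

\begin{proof}
Choose $N$ such that $W$ is minimal. A component of $W$ containing $Z_0$ is invariant under a power of $\Phi^N$, so it equals $W$. Since $H$ has no periodic curve, both projections are dominant.

Suppose that $W$ is a hypersurface, with equation $\sum_iP_i\otimes Q_i\in A\otimes A$ written with as few terms as possible. Then the span of the $P_i$ and the span of the $Q_i$ are invariant under $H^N$. So they consist of constants, which is absurd. Thus $\dim W=2$.

The largest open subset of $\Aff^2$ over which $\pi_1$ is finite is non-empty and invariant under $H^N$, so its complement is finite. For $g\in\OO(W)$, the coefficients of the minimal polynomial of $g$ over $\Omega(x_0,x_1)$ are regular on this open set, so they lie in $A$. Hence $\pi_1$ is finite, and likewise $\pi_2$.

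The exchange $\sigma$ of the two factors maps $Z_n$ to $Z_{-n}$, so it preserves $W$. It fixes $Z_0$ pointwise and conjugates $F=\Phi^N|_W$ to its inverse.
\end{proof}

\section{Virtual mirrors: result on infiniteness}\label{sec:infinite}

In this section, we prove the converse implication, and then Theorems~\ref{thm:C} and~\ref{thm:D}. For mirrors in characteristic zero, the converse is \cite[Proposition~7.1]{DF}. In characteristic $p$, intersection multiplicities of iterates need not be bounded. As in the proof of Hsia--Kawaguchi's result on periodic parameter values \cite[Theorem~5.1]{HK}, we bound them only along an infinite set of iterates.

\begin{Proposition}\label{prop:converse}
Let $H$ be any automorphism of H\'enon type over $\Omega$. Every virtual mirror $C$ of $H$ contains infinitely many periodic points.
\end{Proposition}

\begin{proof}
Let $W,\pi,F,\sigma,N$ be as in the definition. The coordinates of $\pi\sigma$ are integral over $\pi^*A$. So there is a constant $B\ge1$ such that
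\[
 \log^+\|\pi\sigma(w)\|\le B\log^+\|\pi(w)\|+O(1)\qquad(w\in W(\Omega))
\]
for every absolute value on $\Omega$, where only the $O(1)$ depends on the absolute value. We apply this to $F^{\pm n}(w)$, where $\sigma(w)=w$. We obtain $G^-\le BG^+$ and $G^+\le BG^-$ on $C(\Omega)$.

Let $d^n>B$ and $z\in C\cap H^{-n}(C)$. Then
\[
 d^nG^+(z)=G^+(H^nz)\le BG^-(H^nz)=Bd^{-n}G^-(z)\le B^2d^{-n}G^+(z).
\]
So $G^\pm(z)=0$ for every absolute value. The coefficients of $H$ and the coordinates of $z$ lie in the function field of a normal projective variety over $\FF_p$. By Lemma~\ref{lem:green}~(2), the polar divisors of the elements $x_j(z)$ are bounded by a fixed divisor. Only finitely many elements have this property, so $z$ is periodic.

Suppose that the set $\Sigma$ of periodic points on $C$ is finite. Replacing $H$ by an iterate, we may assume that $H$ fixes $\Sigma$ pointwise and that $C\cap H^{-n}(C)\subset\Sigma$ for all $n\ge1$. Let $M$ bound the local intersection multiplicities of $C$ and $H^{-1}(C)$.

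An ideal $I$ of the local ring $\OO_z$ of $\Aff^2$ has colength at most $M$ if and only if $I+\mathfrak m_z^{M+1}$ does, by Nakayama's lemma. So the condition that $C$ and its pull-back meet with multiplicity at most $M$ at each point of $\Sigma$ defines a Zariski open subset of the algebraic group $\prod_{z\in\Sigma}\Aut(\OO_z/\mathfrak m_z^{M+1})$. This subset contains $H$. By recurrence, $H$ lies in the closure of $\{H^n\mid n\ge n_1\}$ for every $n_1$. Hence the intersection number of $C$ and $H^{-n}(C)$ in $\Aff^2$ is at most $M\cdot\#\Sigma$ for infinitely many $n$.

On the other hand, let $P$ be an equation of $C$. The intersection number is the number of zeros of $P\circ H^n$ on $\Ct$. By Lemma~\ref{lem:deg}~(2), it equals $d^n(\deg^+P)\sum_sa_s$ for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:D}]
Suppose that $C$ contains infinitely many periodic points or, in the setting of Theorem~\ref{thm:D}, a sequence of distinct points with $\hhat\to0$. By Theorem~\ref{thm:contact} and Propositions~\ref{prop:siegel} and~\ref{prop:W}, $C$ is a virtual mirror. The remaining implication is Proposition~\ref{prop:converse}.
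\end{proof}

\section{Automorphisms of degree prime to $p$}\label{sec:tame}

In this section, we prove Theorem~\ref{thm:A} by showing that $W$ is the graph of a morphism when $p\nmid d$.

\subsection{Equivariant covers of the plane}
The first assertion below is a case of the uniqueness of eigenvaluations (cf.\ \cite{Ab1}). We include a proof, which uses the Hodge index theorem in the manner of \cite{BFJ}.

\begin{Lemma}\label{lem:unique}
Let $\pi\colon W\to\Aff^2$ be a finite surjective morphism from an integral surface, and let $F$ be an automorphism of $W$ with $\pi F=H^N\pi$.
\begin{enumerate}
\item The function $\deg^+$ has a unique extension to $\Omega(W)$.
\item For a geometric seminorm on $\OO(W)$ whose restriction to $A$ has $G^+>0$, and for $0\ne g\in\OO(W)$, we have
\[
 \lim_{n\to\infty}d^{-Nn}\log|g\circ F^n|=G^+\deg^+g .
\]
\item The normal closure of $\Omega(W)$ over $\Omega(x_0,x_1)$ has degree a power of $p$.
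\end{enumerate}
\end{Lemma}

\begin{proof}
For a seminorm as in (2), put $\lambda_n(g)=\log|g\circ F^n|/(d^{Nn}G^+)$. By Lemma~\ref{lem:deg}, $\lambda_n\to\deg^+$ on $A$. By integrality, $\lambda_n(g)$ is bounded above for each $g$. So the $\lambda_n$ lie in a compact set for pointwise convergence. Every cluster point extends $\deg^+$, and it is finite on nonzero elements, again by integrality. Therefore (1) implies (2).

To prove (1) and (3), we replace $W$ by the normalization of $\Aff^2$ in the normal closure, to which $F$ lifts. The finite group $\Gamma=\Aut(W/\Aff^2)$ permutes transitively the extensions $\Lambda_1,\dots,\Lambda_l$ of $\deg^+$. After replacing $F$ by an iterate, $F$ commutes with $\Gamma$, and each $\Lambda_i$ is fixed by the continuous map $\lambda\mapsto d^{-N}\lambda\circ F^*$. This map sends $\lambda_n$ to $\lambda_{n+1}$. As the cluster points of $(\lambda_n)$ are among finitely many fixed points, the sequence converges to one of the $\Lambda_i$.

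By Lemma~\ref{lem:green}~(3), this applies to $|\cdot|_E=\exp(-\ord_E)$ for every prime divisor $E$ at infinity, that is, every prime divisor on a smooth projective model of $W$ along which $x_0$ or $x_1$ has a pole. Fix such a divisor $E_0$, with limit $\Lambda_1$, and suppose that $l>1$. Then $\Lambda_1(g)\ne\Lambda_1(g\circ\gamma)$ for some $g\in\OO(W)$ and $\gamma\in\Gamma$. Multiplying $g$ by a power of $x_1$, we may assume that all $\Lambda_i(g)$ are positive. For any prime divisor $E$, put
\[
 \Xi_n(E)=d^{-Nn}\bigl(\log^+|g\circ F^n|_E-\log^+|g\circ F^n\circ\gamma|_E\bigr).
\]
This is zero unless $E$ is at infinity. It converges to a rational number $\Xi(E)$, and we have $\Xi(E_0)\ne0$ and $\Xi(F^{-1}_*E)=d^{-N}\Xi(E)$.

Let $V$ be a smooth projective model that maps to $\PP^2$, and let $L$ be the pull-back of a line. Put $\Xi_{n,V}=\sum_{E\subset V}\Xi_n(E)E$, and define $\Xi_V$ similarly. On a model $V_n\to V$ on which both functions are morphisms to $\PP^1$, the divisor $\Xi_{n,V_n}$ is $d^{-Nn}$ times a difference of two fibers. Its self-intersection is a constant multiple of $d^{-2Nn}$, because $F$ is birational and commutes with $\gamma$. It is orthogonal to $L$, because $\gamma$ preserves $L$. Pushing forward to $V$ does not decrease the self-intersection. In the limit, $\Xi_V^2\ge0$ and $\Xi_V\cdot L=0$. By the Hodge index theorem, $\Xi_V$ is numerically trivial.

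For a model $V'\to V$, the difference between $\Xi_{V'}$ and the pull-back of $\Xi_V$ is exceptional and numerically trivial, so it is zero. Hence the numbers $\Xi(E)$ have a common denominator. This contradicts $\Xi(F_*^{-n}E_0)=d^{-Nn}\Xi(E_0)\ne0$, and proves (1).

By (1), and since the residue field is $\Omega$, the group $\Gamma$ is an inertia group. If it is not a $p$-group, it has a cyclic quotient of prime order $\ell\ne p$. Then $\Omega(W)$ contains an $\ell$-th root of a polynomial that is not an $\ell$-th power in $A$. So the maximal separable subextension ramifies along a curve in $\Aff^2$. The finitely many curves of this kind are permuted by $H^N$, which is impossible. This proves (3).
\end{proof}

\subsection{Comparison of the two projections}
Let $H$ be as in Theorem~\ref{thm:A}, and let $C$ contain infinitely many periodic points. Let $W$, $N$ and $F$ be as in Proposition~\ref{prop:W}. On $W$, we write $x_j$ for $\pi_1^*x_j$ and $y_j$ for $\pi_2^*y_j$, so that $F^*$ shifts both indices by $rN$.

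Applying Lemma~\ref{lem:unique} to $\pi_1$ and $F^{\pm1}$, we get degree functions $\deg^\pm$ on $\Omega(W)$ with $\deg^+x_j=e_j$ and $\deg^-x_{j-1}=1/e_j$. Fix $s\in S$, regard it as a branch of $Z_0$, and put $c=b_s/a_s$. Lemma~\ref{lem:unique}~(2) at this branch gives
\begin{equation}\label{eq:degy}
 \deg^+y_i=ce'_i,\qquad \deg^-y_{i-1}=1/(ce'_i).
\end{equation}
In particular, $\deg^\pm$ are proportional to the degree functions obtained from $\pi_2$, since the latter are determined by their values on the $y_i$.

\begin{Lemma}\label{lem:lattice}
For every $i$, there is $j$ such that $ce'_i/e_j\in p^{\ZZ}$.
\end{Lemma}

\begin{proof}
Take the monomial geometric absolute value on $\Omega(y_{i-1},y_i)$ with $\log|y_{i-1}|=1$ and $\log|y_i|=\sqrt2$, and extend it to $\Omega(W)$. By Lemma~\ref{lem:unique}~(3) for $\pi_2$, the ramification index is a power of $p$. So $\log|\cdot|$ takes values in $\ZZ[1/p]+\ZZ[1/p]\sqrt2$.

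Put $\gamma^+=\sqrt2/(ce'_i)$ and $\gamma^-=ce'_i$. The recursion for the $y_l$ and \eqref{eq:degy} give $\log|y_l|=\gamma^+\deg^+y_l$ for $l\ge i$, and $\log|y_l|=\gamma^-\deg^-y_l$ for $l<i$. We apply Lemma~\ref{lem:unique}~(2) for $\pi_2$ to the functions $x_j$. It shows that the restriction of $|\cdot|$ to $\Omega[x_0,x_1]$ has $G^\pm=\gamma^\pm$.

Put $m_j=\log^+|x_j|$ and
\[
 J^\pm=\{j\mid m_j>0,\ m_{j\pm1}=d_jm_j\}.
\]
The set $J^+$ is non-empty and stable under $j\mapsto j+1$, and $m_j=\gamma^+e_j$ on it. The set $J^-$ is non-empty and stable under $j\mapsto j-1$, and $m_j=\gamma^-/e_{j+1}$ on it. If $j\notin J^+\cup J^-$, then \eqref{eq:rec} forces $m_{j+1}=m_{j-1}>m_j$; here we use that two consecutive $m_l$ cannot vanish. Then $j\pm1\in J^\pm$, so $\gamma^+e_{j+1}=\gamma^-/e_j$. This is impossible, as $\gamma^+/\gamma^-$ is irrational.

Hence $\ZZ=J^+\cup J^-$, and there is $j\in J^+$ with $j-1\in J^-$. For $\rho=ce'_i/e_j$ we get $m_{j-1}=\rho$ and $m_j=\sqrt2/\rho$. So both $\rho$ and $1/\rho$ lie in $\ZZ[1/p]$.
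\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Mirrors contain infinitely many periodic points by Proposition~\ref{prop:converse}. For the other implication, we keep the notation above. Exchanging $H$ and $H^{-1}$ if necessary, we may assume that $l=\ord_p(c)\ge0$. Since $p\nmid d$, Lemma~\ref{lem:lattice} says that for every $i$ there is $j$ with
\begin{equation}\label{eq:match}
 \deg^+y_i=p^l\deg^+x_j .
\end{equation}
We turn this into a polynomial identity by means of B\"ottcher coordinates, as Baker--DeMarco \cite{BD} do in one variable.

In the completion of $\Omega(\Cb)$ at $s$, principal units have unique principal $d$-th roots. For large $n$, we may therefore define
\[
 \varphi_n=x_n\prod_{n'\ge n}\bigl(x_{n'+1}/x_{n'}^{d_{n'}}\bigr)^{e_n/e_{n'+1}} .
\]
Then $\varphi_{n+1}=\varphi_n^{d_n}$, and $x_n-\varphi_n$ is regular at $s$ by \eqref{eq:approx}. We define $\psi_n$ from the $y_n$ in the same way.

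The principal units $\chi_n=\varphi_{rn+1}^b/\psi_{rn+1}^a$ satisfy $\chi_{n+1}=\chi_n^d$. Since $p\nmid d$, the order of $\chi_n-1$ does not depend on $n$. But $\chi_n/q_n\to1$, and $q_n\to1$ by \eqref{eq:contact}. So $\chi_n=1$. Hence the $\varphi_n$ and $\psi_n$ generate a finitely generated multiplicative group of rank one. Its elements with $\ord_s=0$ form a finite group of roots of unity.

Let $i,j$ satisfy \eqref{eq:match}. For large $n$, the quotient $\psi_{i+rNn}/\varphi_{j+rNn}^{p^l}$ has $\ord_s=0$. So it equals one and the same root of unity $\zeta$ for infinitely many $n$. Put $g=y_i-\zeta x_j^{p^l}\in\OO(W)$. For these $n$, the restriction of
\[
 g\circ F^n=(y_{i+rNn}-\psi_{i+rNn})-\zeta(x_{j+rNn}-\varphi_{j+rNn})^{p^l}
\]
to $Z_0$ is regular at $s$. By Lemma~\ref{lem:unique}~(2), $\deg^+g\le0$. As the residue field is $\Omega$, there is a constant $g_0$ with $\deg^+(g-g_0)<0$.

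By Lemma~\ref{lem:unique}~(2) again, for large $n$ the restriction of $(g-g_0)\circ F^n$ to $Z_0$ vanishes at every point of $S$, so it is zero. Thus $g=g_0$ on $Z_{Nn}$ for all large $n$. By recurrence, these curves are dense in $W$, so $y_i=\zeta x_j^{p^l}+g_0$ on $W$.

Taking $i=0,1$, we see that $W$ is the graph of a morphism $\sigma\colon\Aff^2\to\Aff^2$. Since $W$ is invariant under the exchange of factors, $\sigma^2=\mathrm{id}$. Since it is invariant under $\Phi^N$, we have $\sigma H^N=H^{-N}\sigma$. Since it contains $Z_0$, the map $\sigma$ fixes $C$ pointwise. \qed

\section{Automorphisms of degree divisible by $p$: an example}\label{sec:example}

In this section, we show that the finite cover in Theorem~\ref{thm:C} cannot be removed. Let $t\in\Omega$ be transcendental over $\FF_p$, and put
\[
 m=p(p^2-1)-1,\qquad \wp(x)=x^p-x,\qquad T(u)=tu^m .
\]
We consider the H\'enon map
\[
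 H(x,y)=(f(x)-y,\;x),\qquad f(x)=T(\wp(x))^p+T(\wp(x)).
\]
Its degree $p^2m$ is not a power of $p$.

\begin{Proposition}\label{prop:example}
The map $H$ is not isotrivial. For $\omega\in\FF_{p^2}\setminus\FF_p$, some component $C$ of $\{\wp(x)=\omega\,\wp(y)\}$ contains infinitely many periodic points of $H$ and is not a mirror of $H$.
\end{Proposition}

\begin{proof}
The fixed points of $H$ are the points $(x,x)$ with $f(x)=2x$. One of them has $u=\wp(x)\ne0$. Indeed, for odd $p$, the only root of $f(x)-2x$ in $\FF_p$ is the simple root $0$; for $p=2$, we solve $T(u)=1$. The trace of the differential at such a point is $\lambda=tu^{m-1}\ne0$. If $H$ were isotrivial, we would have $\lambda\in\Fbar$. The equation $(\lambda u)^p+\lambda u=2x$ would then give $x\in\Fbar$, and so $t\in\Fbar$. Hence $H$ is not isotrivial.

Put $\pi(x,y)=(\wp(x),\wp(y))$ and $g=T^{p^2}-T$. Then $\pi H=H_1\pi$, where $H_1(u,u')=(g(u)-u',u)$. The exchange of coordinates conjugates $H_1$ to its inverse. Since $g(\omega^{\pm1}u)=\omega^{\mp1}g(u)$, the map $(u,u')\mapsto(\omega u,\omega^{-1}u')$ commutes with $H_1^2$. So the involution
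\[
 \sigma_1(u,u')=(\omega u',\omega^{-1}u)
\]
conjugates $H_1^2$ to its inverse, and the line $u=\omega u'$ is a mirror of $H_1$. By Proposition~\ref{prop:converse}, this line contains infinitely many periodic points of $H_1$. As $\pi$ is finite, their preimages are periodic for $H$, and infinitely many of them lie on one component $C$.

Suppose that $\sigma$ fixes $C$ pointwise and $\sigma H^N\sigma=H^{-N}$. Then $\pi\sigma=\sigma_1\pi$ on each curve $H^{2Nn}(C)$, and hence on $\Aff^2$. So the first coordinate $P$ of $\sigma$ satisfies $P^p-P=\omega(y^p-y)$. Thus $P$ has degree $1$, and its coefficient $\alpha$ of $y$ satisfies $\alpha^p=\omega=\alpha$. This contradicts $\omega\notin\FF_p$.
\end{proof}

\end{document}
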